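\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]

\title[Strong resonant tunneling via the rotation number]{Strong resonant
tunneling via the rotation number: a short proof of the Fedotov--Klopp theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quasi-periodic Schr\"odinger operator, resonant tunneling, level
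repulsion, rotation number, Lyapunov exponent}

\begin{document}
\begin{abstract}
Fedotov and Klopp determined the location, the density of states and the type
of the spectrum of an adiabatic quasi-periodic Schr\"odinger operator near two
resonant levels. We give a short proof of their theorems. The monodromy matrix
is written as a product of two triangular matrices, and its rotation number is
compared with that of a constant matrix. One argument covers both the regime
where the levels merge and the regime where they repel.

\vskip.3cm\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte des th\'eor\`emes de Fedotov et Klopp sur
l'effet tunnel r\'esonant fort. Elle repose sur une factorisation triangulaire
de la matrice de monodromie et sur la monotonie du nombre de rotation.
\end{abstract}
\setcounter{section}{-1}
\maketitle

\section{Introduction}

In~\cite{FK06} and~\cite{FK05}, Fedotov and Klopp analyzed the operators
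\begin{equation}\label{family}
H_{z,\eps}=-\frac{d^2}{dx^2}+V(x-z)+\alpha\cos(\eps x),\qquad z\in\R,
\end{equation}
on $L^2(\R)$ under the hypothesis
\begin{description}
\item[(H)] $V\in L^2_{\rm loc}(\R)$ is real, $1$-periodic and not constant,
$\alpha>0$ is fixed, $\eps>0$ is small, and $\ell=2\pi/\eps$ is irrational.
\end{description}
At energies where the cosine couples two adjacent bands of $H_0=-d^2/dx^2+V$,
the spectrum lies exponentially close to two sequences of quantized levels. The
memoir~\cite{FK06} computes the monodromy matrix there and treats isolated
levels. The paper~\cite{FK05} treats a pair of levels that almost coincide. The
answer depends on a ratio $\tau$ of tunneling coefficients. If $\tau$ is large,
the two pieces of spectrum can merge, and they are singular. If $\tau$ is
small, a gap generically remains between them, and absolutely continuous
spectrum can appear. See~\cite{F11} for a survey.

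We reprove these results. The only earlier proof we know is the original one,
and we start where it starts, from the general asymptotics of the monodromy
matrix in~\cite{FK06}. That is also where the quantized levels are defined. No
statement proved in~\cite{FK05} is used. The proof becomes simpler at three
points.

First, the resonant case requires a fine estimate of the lower left entry of
the monodromy matrix $M$. In~\cite{FK05} it is obtained by going back into the
construction of $M$. We get what is needed from $\det M=1$ and the maximum
principle, using only the leading terms of the other three entries.

Second,~\cite{FK05} locates the spectrum with two criteria for the resolvent
set, an a priori estimate and three different monodromy matrices. It then finds
the density of states by following an argument along several complex contours.
We observe that the rotation number is monotone in the two off-diagonal
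parameters of a triangular factorization of $M$. A comparison with a constant
matrix then gives the gaps and the density of states together.

Third, this comparison and the computation of the Lyapunov exponent are done
once for all $\tau$, in Theorem~\ref{th:all}. The two regimes follow from it by
elementary inequalities. Only the absolutely continuous spectrum needs more,
namely a Dinaburg--Sinai theorem~\cite{DS}. Such a theorem is quoted
in~\cite{FK05}; we include a short proof.

The tools are classical. The rotation number is that of Johnson and
Moser~\cite{JM} and Herman~\cite{H83}. The Lyapunov exponent is bounded below
by the method of Herman~\cite{H83} and Sorets and Spencer~\cite{SS}, in the
form based on convexity that is used in~\cite{DK,HM}. The shape of our
factorization is suggested by the model equation of~\cite[\S1.6]{FK05}.

\section{The results}

\subsection{Assumptions and notations}
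Let $[E_1,E_2]$, $[E_3,E_4],\dots$ be the bands of $H_0$. We fix $n\ge1$ and a
compact interval $J$, and assume that
\begin{description}
\item[(O)] no gap of $H_0$ is closed;
\item[(TIBM)] $E_{2n-1}<E-\alpha<E_{2n}$ and $E_{2n+1}<E+\alpha<E_{2n+2}$ for
$E\in J$.
\end{description}
Let $\kappa(\zeta)$ be the Bloch quasi-momentum of $H_0$ at the energy
$E-\alpha\cos\zeta$. Let $\zeta_j$ solve $E-\alpha\cos\zeta_j=E_j$ with
$0\le\re\zeta_j\le\pi$ and $\im\zeta_j\ge0$. The \emph{phases} $\Phi_0$ and
$\Phi_\pi$ are the integrals $\frac12\oint\kappa\,d\zeta$ around
$[-\zeta_{2n},\zeta_{2n}]$ and $[\zeta_{2n+1},2\pi-\zeta_{2n+1}]$. The
\emph{actions} $S_{v,0}$, $S_{v,\pi}$ and $\frac12S_h$ are the integrals
$-\frac i2\oint\kappa\,d\zeta$ around $[\overline{\zeta_{2n-1}},\zeta_{2n-1}]$,
$[\overline{\zeta_{2n+2}},\zeta_{2n+2}]$ and $[\zeta_{2n},\zeta_{2n+1}]$. With
suitable orientations, these functions of $E$ are real analytic and positive on
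$J$, and $\Phi_0'<0<\Phi_\pi'$; see~\cite[\S1.3]{FK06}. The last hypothesis
of~\cite{FK06,FK05} is
\begin{description}
\item[(T)] $2\pi\min_J\min(\im\zeta_{2n-2},\im\zeta_{2n+3})>
\max_J\max(S_h,S_{v,0},S_{v,\pi})$,
\end{description}
where $\zeta_{2n-2}$ is omitted if $n=1$. Put
$\delta_0=\frac12\min_J\min(S_h,S_{v,0},S_{v,\pi})$ and $r=e^{-\delta_0/\eps}$.

The monodromy matrix involves a constant $\theta_n>0$ that depends only on $V$
and $n$ (see Theorem~\ref{th:input}). We set
$\Lambda=\Lambda_n(V)=\frac12(\theta_n+\theta_n^{-1})\ge1$.

Let $N$ be the integrated density of states of~\eqref{family} and $\Theta$ its
Lyapunov exponent. We use two standard facts~\cite{PF}. The spectrum is the
support of $dN$. The absolutely continuous spectrum $\Sigma_{\rm ac}$ is the
essential closure of $\{\Theta=0\}$ (the Ishii--Pastur--Kotani theorem).

\subsection{Resonant levels}
Fix $E_*\in J$, and let $\nu$ range over $\{0,\pi\}$. In a complex neighborhood
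of $E_*$ independent of $\eps$,~\cite{FK06} constructs real analytic functions
$\check\Phi_\nu=\Phi_\nu+o(\eps)$. Let $V_*$ be a disc centered at $E_*$ and
relatively compact in that neighborhood. By Cauchy's estimates,
$\check\Phi_\nu'=\Phi_\nu'+o(1)$ and $\check\Phi_\nu''=O(1)$ near $V_*$. A
\emph{resonant pair} consists of $E_0,E_\pi\in J\cap V_*$ such that
\[
\check\Phi_\nu(E_\nu)/\eps\in\pi/2+\pi\Z,\qquad |E_0-E_\pi|\le2r.
\]
Put $\bar E=(E_0+E_\pi)/2$. We describe the spectrum in
$I=(\bar E-4r,\bar E+4r)$, which contains the two intervals
$I_\nu=[E_\nu-r,E_\nu+r]$ studied in~\cite{FK05}. Define
\[
t_h=e^{-S_h(\bar E)/\eps},\qquad t_\nu=e^{-S_{v,\nu}(\bar E)/\eps},\qquad
\tau=2\sqrt{\frac{t_0t_\pi}{t_h}},\qquad
\xi_\nu(E)=\frac{\check\Phi_\nu'(\bar E)}{\eps\,t_\nu}\,(E-E_\nu).
\]
Throughout, $\eps$ is sufficiently small. The constants $C$ and the symbols
$O$, $o$, $\asymp$ are uniform in $z$, in $E$ and in the resonant pair. Note
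that $t_h,t_\nu\le r^2$ and that
\begin{equation}\label{omega}
-\tau^2\xi_0\xi_\pi=\omega\,(E-E_0)(E-E_\pi),\qquad
0<\omega\asymp\eps^{-2}t_h^{-1}.
\end{equation}
In particular,
\begin{equation}\label{ends}
|\xi_0|\to\infty,\qquad \pm\xi_\pi\to+\infty,\qquad
\tau^2\xi_0\xi_\pi\to-\infty\qquad\text{at }E=\bar E\pm2r,\text{ as }\eps\to0.
\end{equation}

\subsection{A precise description of the spectrum}
Fix $\delta_\tau>0$. The next two theorems are the main results
of~\cite{FK05}.

\subsubsection{When $\tau$ is large}
The first is \cite[Theorem 1.2]{FK05}.

\begin{Th}\label{th:large}
Suppose that $S_h-S_{v,0}-S_{v,\pi}\ge\delta_\tau$ on $J\cap V_*$. For some
positive $f=f(\eps)=o(1)$, the spectrum in $I$ lies in the union of the
intervals $\check I_\nu=\{|\xi_\nu|\le1+f\}\subset I_\nu$. This union has
$dN$-measure $\eps/\pi$. If the intervals are disjoint, each has $dN$-measure
$\eps/2\pi$. On $\check I_0\cup\check I_\pi$ the spectrum is singular and
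\begin{equation}\label{lyap-large}
\Theta=\frac\eps\pi\log\Bigl(\tau\sqrt{1+|\xi_0|+|\xi_\pi|}\Bigr)+O(\eps).
\end{equation}
\end{Th}

\subsubsection{When $\tau$ is small}
The second gathers Theorems 1.3--1.6, Proposition 1.1 and Corollary 1.1
of~\cite{FK05}. Put
\[
G=\tau^2\xi_0\xi_\pi+2\Lambda,\qquad F=2+\tau^2(|\xi_0|+|\xi_\pi|).
\]

\begin{Th}\label{th:small}
Suppose that $S_h-S_{v,0}-S_{v,\pi}\le-\delta_\tau$ on $J\cap V_*$ and that
$\Lambda>1$. For some positive $f=f(\eps)=o(1)$, the set
$\Sigma=\{E\in\R:\ |G|\le(1+f)F\}$ has the following properties.
\begin{enumerate}
\item It contains the spectrum in $I$. It is the union of two disjoint compact
intervals $\Sigma_-<\Sigma_+$ contained in $(\bar E-2r,\bar E+2r)$. Each of
them has $dN$-measure $\eps/2\pi$.
\item On $\Sigma$,
\begin{equation}\label{lyap-small}
\Theta=\frac\eps{2\pi}\log\bigl(1+\tau^2(|\xi_0|+|\xi_\pi|)\bigr)+O(\eps).
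\end{equation}
\item Fix $c>0$ and put
$I_c^\pm=\{E\in\Sigma:\ \pm\eps\log(\tau\sqrt{|\xi_0|+|\xi_\pi|})>c\}$. The
spectrum in $I_c^+$ is singular.
\item Let $0\le\tilde f(\eps)=o(1)$, and let $\tilde\Sigma_-<\tilde\Sigma_+$ be
the two components of $\{|G|\le2(1+\tilde f)\}$. There are $\delta_1>0$ and a
set $D\subset(0,1)$, defined by a Diophantine condition on $2\pi/\eps$, with
\[
\mes(D\cap(0,\eps))=\eps\bigl(1+o(e^{-\delta_1/\eps})\bigr),
\]
such that, for either sign, if $\eps\in D$ and $\tilde\Sigma_\pm$ meets
$I_c^-$, then
\[
\mes(\tilde\Sigma_\pm\cap\Sigma_{\rm ac})=(1+o(1))\mes\tilde\Sigma_\pm
=(1+o(1))\mes\Sigma_\pm .
\]
\end{enumerate}
\end{Th}

The errors in~\eqref{lyap-large} and~\eqref{lyap-small} are stated as $o(1)$
in~\cite{FK05}. Section 6 of that paper shows that the hypothesis $\Lambda>1$
is generic. This is a separate fact about $H_0$, which we neither use nor
reprove.

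\subsection{When $\tau$ is arbitrary}
Define a weight and, for real $E$, a compact interval by
\[
w=\tau^2(1+|\xi_0|)(1+|\xi_\pi|),\qquad
\cT(E)=\{\tau^2(\xi_0+s)(\xi_\pi+s')+2\Lambda:\ s,s'\in[-1,1]\}.
\]
The interval $\cT(E)$ plays the role of the discriminant of a periodic
operator. The following theorem needs no assumption on $\tau$ or $\Lambda$.

\begin{Th}\label{th:all}
There are a positive $f_0=f_0(\eps)=o(1)$ and a number $N_*$ independent of $E$
such that the following holds for $E\in I$.
\begin{enumerate}
\item If $\dist(\cT(E),[-2,2])>f_0\,(1+w)$, then $E$ is not in the spectrum and
\[
N(E)=\begin{cases}N_*&\text{if }\cT(E)\subset(2,\infty),\\
N_*+\frac\eps{2\pi}\sign\xi_\pi(E)&\text{if }\cT(E)\subset(-\infty,-2).
\end{cases}
\]
\item $\Theta(E)=\frac\eps{2\pi}\log(1+w)+O(\eps)$.
\end{enumerate}
\end{Th}

\subsection{The outline of the paper}
In section~\ref{sec:M} we factorize the monodromy matrix and relate it to $N$
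and $\Theta$. Section~\ref{sec:all} proves Theorem~\ref{th:all}.
Theorems~\ref{th:large} and~\ref{th:small} are deduced in
sections~\ref{sec:large} and~\ref{sec:small}.

\section{The monodromy matrix}\label{sec:M}

We write $\eta=e^{-\delta/\eps}$, where $\delta\in(0,\delta_0)$ is a small
constant. Thus $r/\eps$, $t_h$ and $t_\nu$ are $O(\eta)$. Put
$\phi_\nu=\check\Phi_\nu/\eps$, $x_\nu=\phi_\nu-\phi_\nu(E_\nu)$ and
$\sigma_\nu=-\sin\phi_\nu(E_\nu)=\pm1$. Then
\begin{equation}\label{x}
\cos\phi_\nu=\sigma_\nu\sin x_\nu,\qquad \sin\phi_\nu=-\sigma_\nu\cos x_\nu,
\qquad x_\nu=t_\nu\xi_\nu\bigl(1+O(|E-\bar E|+r)\bigr).
\end{equation}
Fix $c_0\in(0,1)$ so small that $|x_\nu|\le1$ on the complex disc
$\cD=\{|E-\bar E|\le c_0\eps\}$.

\subsection{The general asymptotics}
We quote Theorem 3.1 of~\cite{FK06}, with the description of its coefficients
in Theorem 2.2, formula (2.26) and Lemma 3.4 there. It holds whether or not
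there is a resonance. We state only the part that we need. For an analytic
function $g$, let $g^*(z,E)=\overline{g(\overline z,\overline E)}$.

\begin{Th}[\cite{FK06}]\label{th:input}
For real $z$ and $E\in I$, the equation $H_{z,\eps}\psi=E\psi$ has a basis of
real solutions $\Psi=(\psi_1,\psi_2)^t$ such that $\Psi$ and $\partial_x\Psi$
are continuous in $(x,z,E)$, the Wronskian does not depend on $z$, and
\begin{equation}\label{mono}
\Psi(x,z+1)=\Psi(x,z),\qquad \Psi(x+\ell,z+\ell)=M(z,E)\,\Psi(x,z).
\end{equation}
The matrix $M$ is $1$-periodic in $z$ and $\det M=1$. It extends analytically
to $|\im z|\le6$, $E\in\cD$. In this domain, for $\delta$ small enough,
\begin{equation}\label{entries}
M_{11}=\frac{4\,\cC_\pi\cC_0}{T_h}+O(1),\quad
M_{12}=-\frac{4\,\cS_\pi\cC_0}{T_h}+O(1),\quad
M_{22}=\theta\sin\phi_0\sin\phi_\pi+O(\eta).
\end{equation}
Here
\[
\cC_\nu=\frac{\alpha_\nu e^{i\phi_\nu}+\alpha_\nu^*e^{-i\phi_\nu}}2,\qquad
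\cS_\pi=\frac{\alpha_\pi e^{i\phi_\pi}-\alpha_\pi^*e^{-i\phi_\pi}}{2i},
\]
and the $\alpha_\nu$ are analytic functions of $(z,E)$ with
\[
\alpha_\nu=1+T_{v,\nu}\bigl[\cos2\pi(z-\tilde z_\nu)+i\sin2\pi(z-z_\nu)\bigr]
+O(\eta\,t_\nu).
\]
The functions $T_h$, $T_{v,\nu}$, $\theta$, $z_\nu$ depend only on $E$ and are
real analytic, $\tilde z_\nu-z_\nu$ is a real constant, $dz_\nu/dE=O(1/\eps)$,
and
\[
T_h=e^{-S_h(E)/\eps}(1+o(1)),\qquad
T_{v,\nu}=e^{-S_{v,\nu}(E)/\eps}(1+o(1)),\qquad \theta=\theta_n+o(1).
\]
\end{Th}

These formulas are recalled in~\cite[\S2.3.1]{FK05}, where $\alpha_\pi$,
$\cC_\pi$, $\cS_\pi$ carry a tilde. The one estimate that is new there concerns
$M_{21}$, and we have left it out. On a strip of fixed width, the remainders
of~\cite{FK06} are $O(T_h,T_{v,0},T_{v,\pi},T_Y/T_h)$ for $M$ and
$O(T_{v,\nu}^2,T_Y)$ for $\alpha_\nu$. Owing to (T), the number $T_Y$ is
exponentially smaller than $t_h$, $t_0$ and $t_\pi$. This accounts for the
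errors $O(\eta)$ and $O(\eta t_\nu)$ above.

\subsection{A triangular factorization}
Put
\[
K(u,v,d)=\begin{pmatrix}1/d&u\\0&d\end{pmatrix}
\begin{pmatrix}1&0\\v&1\end{pmatrix}
=\begin{pmatrix}uv+1/d&u\\dv&d\end{pmatrix}.
\]
Since $\det M=1$, wherever $M_{22}\ne0$ we have the exact identity
\[
\sigma M=K(u,v,d),\qquad \sigma=\sigma_0\sigma_\pi,\quad u=\sigma M_{12},\quad
v=M_{21}/M_{22},\quad d=\sigma M_{22}.
\]
The next proposition contains all the asymptotic information used later.

\begin{Pro}\label{pro:uv}
There are real constants $\bar z_\nu$, $\bar\theta=\theta_n+o(1)$ and
$\lambda,\lambda_\nu=1+o(1)$ with the following property. Put
$g_\nu(z)=\xi_\nu+\lambda_\nu\sin2\pi(z-\bar z_\nu)$. For complex $E$ with
$|E-\bar E|\le4r$ and for $|\im z|,|\im z'|\le6$, one has
$d(z)=\bar\theta+O(\eta)$ and
\begin{equation}\label{uv}
u(z)v(z')=t_\pi u(z)g_\pi(z')+O(\eta(1+w))
=\lambda\tau^2g_0(z)g_\pi(z')+O(\eta(1+w)).
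\end{equation}
\end{Pro}

\begin{proof}
\textbf{1.} On $\cD$ we have $|T_h|\asymp t_h$, $|T_{v,\nu}|\asymp t_\nu$ and
$\im z_\nu=O(1)$. Hence $\cC_\nu=\cos\phi_\nu+O(\eta)$ and
$\cS_\pi=\sin\phi_\pi+O(\eta)$, and these functions are bounded. The relation
$\det M=1$ gives
\[
M_{12}\,(\cS_\pi M_{21}+\cC_\pi M_{22})
=M_{22}\,(\cS_\pi M_{11}+\cC_\pi M_{12})-\cS_\pi .
\]
The right side is $O(1)$, because the leading terms of~\eqref{entries} cancel.
On the circle $\partial\cD$ we have $1/C\le|x_\nu|\le1$, so
$|M_{12}|\ge1/(Ct_h)$ by~\eqref{x} and~\eqref{entries}. Therefore
\begin{equation}\label{max}
\cS_\pi M_{21}+\cC_\pi M_{22}=O(t_h)
\end{equation}
on $\partial\cD$. By the maximum principle in $E$,~\eqref{max} holds on all of
$\cD$.

\textbf{2.} The functions $t_h/T_h$, $T_{v,\nu}/t_\nu$, $\theta$ and $z_\nu$
have bounded oscillation on $\cD$. Let $\lambda$, $\lambda_\nu$, $\bar\theta$
and $\bar z_\nu$ be their values at $\bar E$. By the Schwarz lemma, they differ
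from these values by $O(r/\eps)=O(\eta)$ when $|E-\bar E|\le4r$. For such $E$
we also have $t_\nu(1+|\xi_\nu|)=O(\eta)$. So~\eqref{x} yields
\[
d=\bar\theta+O(\eta),\qquad \cS_\pi=-\sigma_\pi+O(\eta),\qquad
\cC_\nu=\sigma_\nu t_\nu\bigl[g_\nu+O(\eta(1+|\xi_\nu|))\bigr].
\]
By~\eqref{max}, $v=-\cC_\pi/\cS_\pi+O(t_h)$. Together with~\eqref{entries},
this gives
\[
u=\frac{4\lambda t_0}{t_h}\bigl[g_0+O(\eta(1+|\xi_0|))\bigr]+O(1),\qquad
v=t_\pi\bigl[g_\pi+O(\eta(1+|\xi_\pi|))\bigr]+O(t_h).
\]
Now multiply. The errors in brackets contribute $O(\eta w)$. The errors $O(1)$
and $O(t_h)$ contribute
$O\bigl(t_\pi(1+|\xi_\pi|)+t_0(1+|\xi_0|)+t_h\bigr)=O(\eta)$. This proves both
equalities in~\eqref{uv}.
\end{proof}

\subsection{The rotation number and the link with the spectral theory of
$H_{z,\eps}$}
Let $A:\R/\Z\to SL(2,\C)$ be continuous. Its Lyapunov exponent is
\[
L(A)=\lim_{j\to\infty}\frac1j\int_0^1
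\log\|A(z+(j-1)\ell)\cdots A(z+\ell)A(z)\|\,dz\ \ge0.
\]
If $A$ is real, a \emph{lift} of $A$ is a continuous function $\hat A_z(x)$ on
$\R/\Z\times\R$ such that $A(z)$ maps the ray of polar angle $x$ to the ray of
polar angle $\hat A_z(x)$. A lift increases with $x$ and commutes with
$x\mapsto x+\pi$. The \emph{rotation number}
\[
\varrho=\lim_{j\to\infty}\frac1j
\bigl(\hat A_{z+(j-1)\ell}\circ\dots\circ\hat A_z(x)-x\bigr)
\]
exists uniformly in $(z,x)$, is independent of $(z,x)$, and depends
continuously on the lift~\cite{H83,JM}. By its definition, $\varrho$ is a
nondecreasing function of the lift. It is unchanged when $A$ is replaced by
$B(z+\ell)^{-1}A(z)B(z)$, if $B$ has a lift. Moreover, for $k\in\Z$,
\begin{equation}\label{barrier}
\text{if }\ \hat A_z(x_0)\ge x_0+k\pi\ \text{ for one $x_0$ and all $z$,
then }\ \varrho\ge k\pi,
\end{equation}
and likewise with both inequalities reversed.

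Let $u$, $v$ and $d>0$ be real continuous $1$-periodic functions. We lift the
upper triangular factor of $K(u,v,d)$ so that it fixes $0$, and the lower one
so that it fixes $\pi/2$. Let $\hat K$ be the composition and $\varrho(u,v,d)$
its rotation number. Increasing $v$ turns the image of a ray counterclockwise,
and increasing $u$ turns it clockwise. Hence
\begin{equation}\label{monotone}
\varrho(u,v,d)\ \text{ is nondecreasing in $v$ and nonincreasing in $u$.}
\end{equation}
As $0<\hat K_z(\pi/2)<\pi$, applying~\eqref{barrier} at $x_0=\pi/2$ and at
$x_0=0$ gives
\begin{equation}\label{trivial}
|\varrho(u,v,d)|\le\pi,\qquad \varrho(0,v,d)=\varrho(u,0,d)=0.
\end{equation}
For a real constant $p\ne0$, conjugation by $\operatorname{diag}(p,1)$ replaces
$(u,v)$ by $(pu,v/p)$. We call this \emph{rescaling}. It preserves $L$ and
multiplies $\varrho$ by $\sign p$.

For $E\in I$, let $L(E)$ and $\varrho(E)$ refer to $K=\sigma M(\cdot,E)$. The
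first formula below is due to Fedotov and Klopp (see~\cite{FK02}). The second
is a form of the theorem of Johnson and Moser.

\begin{Le}\label{le:link}
On $I$ one has $\Theta=L/\ell$ and $N=N_*\pm\varrho/(\pi\ell)$, where $N_*$ and
the sign do not depend on $E$.
\end{Le}

\begin{proof}
Let $W$ be the matrix with columns $\Psi$ and $\partial_x\Psi$.
By~\eqref{mono},
\[
W(0,z+j\ell)=M(z+(j-1)\ell)\cdots M(z)\,W(-j\ell,z).
\]
The matrices $W(0,\cdot)^{\pm1}$ are bounded, and a unimodular $2\times2$
matrix has the same norm as its inverse. This gives $\Theta=L/\ell$.

Let $\chi(x,z)$ be a polar angle of $\Psi(x,z)$, continuous in $(x,z,E)$.
By~\eqref{mono} and continuity, there are fixed integers $k$, $k'$ with
\[
\chi(x,z+1)=\chi(x,z)+2\pi k,\qquad
\chi(x+\ell,z+\ell)=\hat K_z(\chi(x,z))+\pi k'.
\]
The first relation gives $\chi(0,z+j\ell)=2\pi kj\ell+O(1)$ as $j\to\infty$.
The second gives $\chi(0,z+j\ell)=\chi(-j\ell,z)+j(\varrho+\pi k')+o(j)$. So
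$\chi(-j\ell,z)/j$ tends to $2\pi k\ell-\pi k'-\varrho$. Since $\partial_x\chi$
has the constant sign of the Wronskian, $\psi_2$ has
$\pm\chi(-j\ell,z)/\pi+O(1)$ zeros in $[-j\ell,0]$. By Sturm's oscillation
theorem, this number divided by $j\ell$ tends to $N(E)$.
\end{proof}

\section{The case of arbitrary $\tau$}\label{sec:all}

This section proves Theorem~\ref{th:all}. The energy $E\in I$ is real.

\subsection{The gaps and the density of states}
\textbf{1.} Fix $a>0$. The constant matrix $K(-a,a,\theta_n)$ has trace
$2\Lambda-a^2$. By~\eqref{monotone} and~\eqref{trivial}, its rotation number
lies in $[0,\pi]$. If the trace is less than $-2$, the eigenvalues are negative
and distinct. Then the rotation number is $\pi$, and $\hat K(x)-x-\pi$ changes
sign at an eigendirection. If the trace is greater than $2$, then
$\hat K(x)-x$ changes sign for the same reason. A strict inequality at a point
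$x_0$ survives the replacement of $\theta_n$ by $d(z)=\theta_n+o(1)$. So,
by~\eqref{barrier}, for $\eps$ small in terms of $a$,
\begin{equation}\label{model}
\varrho(-a,a,d)\ge\pi\ \text{ if }a^2>2\Lambda+2,\qquad
\varrho(-a,a,d)\le0\ \text{ if }a^2<2\Lambda-2.
\end{equation}

Now fix $\beta>0$ and suppose that $\dist(\cT(E),[-2,2])>2\beta(1+w)$.
By~\eqref{uv}, the number $u(z)v(z')+2\Lambda$ is within $o(1+w)$ of $\cT(E)$
for all real $z$, $z'$. We compute $\varrho(E)$ for $\eps$ small in terms of
$\beta$.

\textbf{2.} Let $\cT(E)\subset(-\infty,-2)$, and put $a^2=2\Lambda+2+\beta$.
Then $u(z)v(z')<-a^2-\beta w$ for all real $z$, $z'$. In particular $v$ has no
zeros. The first equality in~\eqref{uv}, at $z'=\bar z_\pi$, shows that $v$ has
the sign of $\xi_\pi$. Rescale, with $p$ of this sign, so that $\min v=a$. Then
$u\le-a$, and by~\eqref{monotone},~\eqref{trivial} and~\eqref{model},
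\[
\pi\ge\varrho(u,v,d)\ge\varrho(-a,a,d)\ge\pi.
\]
Thus $\varrho(E)=\pi\sign\xi_\pi$.

\textbf{3.} Let $\cT(E)\subset(2,\infty)$. Then
$u(z)v(z')>-(2\Lambda-2-\beta)$ for all real $z$, $z'$. If $v\le0$ everywhere
or $u\ge0$ everywhere, then $\varrho\le0$ by~\eqref{monotone}
and~\eqref{trivial}. Otherwise some product $u(z)v(z')$ is negative, so
$a^2:=2\Lambda-2-\beta$ is positive. Rescale, with $p>0$, so that $\max v=a$.
Then $u\ge-a$, and $\varrho\le\varrho(-a,a,d)\le0$. The same reasoning applied
to $(-u,-v)$ gives $\varrho\ge0$. Thus $\varrho(E)=0$.

\textbf{4.} The thresholds on $\eps$ depend on $\beta$, but not on $E$ or on
the resonant pair. We may therefore let $\beta=\beta(\eps)$ tend to zero slowly
enough, and take $f_0=2\beta$. Lemma~\ref{le:link} now gives the stated values
of $N$, up to the sign in that lemma. At $E=\bar E\pm2r$, by~\eqref{ends},
$w\to\infty$ and all elements of $\cT(E)$ equal $-w(1+o(1))$. So step 2 gives
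$\varrho(\bar E\pm2r)=\pm\pi$. As $N$ is nondecreasing, the sign is $+$.
Finally, the hypothesis of part (1) is an open condition on $E$. Hence $N$ is
constant near such an $E$, and $E$ is not in the spectrum. This proves part
(1).

\subsection{The Lyapunov exponent}
For $0\le y\le6$, let $L_y$ be the Lyapunov exponent of $K(\cdot+iy)$. The
logarithm of the norm of an analytic matrix is subharmonic, so $L_y$ is convex
in $y$. By Lemma~\ref{le:link}, we must show that $L_0=\log(1+w)+O(1)$.

By~\eqref{uv}, $\sup|u|\cdot\sup|v|\le C(1+w)$ on the strip. After rescaling,
$|u|$ and $|v|$ are both at most $C\sqrt{1+w}$, so $\|K\|\le C(1+w)$. Hence
\begin{equation}\label{upper}
L_y\le\log(1+w)+C,\qquad 0\le y\le6.
\end{equation}

As $L_0\ge0$, the lower bound is needed only when $w$ exceeds a large constant.
The curves $\lambda_\nu\sin2\pi(\R+iy)$, $y=1,2,3$, are ellipses at distance
more than $2$ from each other. The point $-\xi_\nu$ is within distance $1$ of
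at most one of them. So, for some $y\in\{1,2,3\}$, both $|g_0|$ and $|g_\pi|$
are at least $1$ on the line $\im z=y$. Since also $|g_\nu|\ge|\xi_\nu|-C$, we
have $|g_\nu|\ge(1+|\xi_\nu|)/C$ there. By~\eqref{uv},
$|u(z)v(z')|\ge a^2:=w/C$ for $z$, $z'$ on this line. After rescaling,
$|u|,|v|\ge a$ on it.

Let $|Y|\le|X|$ and put $Z=vX+Y$, so that $|Z|\ge(a-1)|X|$. The matrix $K$ maps
$(X,Y)$ to $(X',Y')=(X/d+uZ,\,dZ)$. As $a$ is large,
\[
|X'|\ge\tfrac a2|Z|\ge\max\bigl(|Y'|,\tfrac14a^2|X|\bigr).
\]
Iterating gives $L_y\ge\log w-C$. By convexity and~\eqref{upper},
\[
L_0\ge2L_y-L_{2y}\ge\log w-C.
\]
Theorem~\ref{th:all} is proved.\qed

\section{The case of large $\tau$}\label{sec:large}

Theorem~\ref{th:all} remains true if $f_0$ is increased. From now on, we take
$f_0\ge\eps$ and $f=f_0^{1/3}$.

Under the hypothesis of Theorem~\ref{th:large}, $w\ge\tau^2\ge1/f_0$. The
interval $\check I_\nu$ is centered at $E_\nu$ and has length $O(\eps r^2)$, so
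it lies in $I_\nu$. Let $E\in I\setminus(\check I_0\cup\check I_\pi)$. Then
$|\xi_\nu+s|\ge\frac f3(1+|\xi_\nu|)$ for $|s|\le1$, and
\[
\dist(\cT(E),[-2,2])\ge\tfrac19f^2w-2\Lambda-2>f_0(1+w).
\]
The elements of $\cT(E)$ have the sign of $\xi_0\xi_\pi$. By
Theorem~\ref{th:all} and~\eqref{omega}, $E$ is not in the spectrum, and $N(E)$
equals $N_*-\eps/2\pi$, $N_*$ or $N_*+\eps/2\pi$ according as $E$ lies to the
left of both intervals, between them, or to the right of both. This gives the
assertions on $dN$.

On $\check I_0\cup\check I_\pi$, one of the $|\xi_\nu|$ is at most $2$. So
$1+w\asymp\tau^2(1+|\xi_0|+|\xi_\pi|)$, which gives~\eqref{lyap-large}.
Finally, $\Theta\ge\delta_\tau/2\pi+O(\eps)>0$ on $I$, so $I$ does not meet
$\Sigma_{\rm ac}$. Theorem~\ref{th:large} is proved.\qed

\section{The case of small $\tau$}\label{sec:small}

We turn to Theorem~\ref{th:small}. Now $\tau^2\le4e^{-\delta_\tau/\eps}\le f_0$
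and $\Lambda>1$.

\subsection{The location of the spectrum and the density of states}
The shape of $\Sigma$ is found as in~\cite[\S4.2]{FK05}. By~\eqref{omega}, the
function $G-(1+f)F$ is concave and tends to $-\infty$ at $\pm\infty$. At the
point where $\xi_0=\xi_\pi=:\xi$, it equals
\[
\tau^2(|\xi|-1-f)^2+2(\Lambda-1-f)-\tau^2(1+f)^2>0.
\]
So $\{G>(1+f)F\}$ is a nonempty bounded open interval. The function $G+(1+f)F$
is positive on the segment joining $E_0$ and $E_\pi$, and is a concave
quadratic polynomial on each of the two remaining half-lines. It is negative at
$\bar E\pm2r$ by~\eqref{ends}. So $\{G\ge-(1+f)F\}$ is a compact subinterval of
$(\bar E-2r,\bar E+2r)$, and its interior contains the closure of the first
interval. The set $\Sigma$ is the difference of these two intervals. It thus
has two components $\Sigma_\pm$.

Let $E\in I\setminus\Sigma$. Then $|G|>F\ge2$, so $1+w\le C|G|$, and
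$|G|-F>f|G|/2$. Every element of $\cT(E)$ is within $F-2+\tau^2$ of $G$. Hence
it has the sign of $G$, and
\[
\dist(\cT(E),[-2,2])\ge|G|-F-\tau^2>\tfrac12f|G|-f_0>f_0(1+w).
\]
By Theorem~\ref{th:all}, $E$ is not in the spectrum, and $N$ takes the values
$N_*-\eps/2\pi$, $N_*$ and $N_*+\eps/2\pi$ on the three components of
$I\setminus\Sigma$. This proves (1).

\subsection{The Lyapunov exponent}
On $\Sigma$ we have $\tau^2|\xi_0\xi_\pi|\le2\Lambda+2F$, so $1+w\asymp F-1$.
Theorem~\ref{th:all} gives (2). It also shows that $\Theta>0$ on the open set
$\{E\in I:\ w>e^{2c/\eps}\}$, which contains $I_c^+$. This gives (3).

\subsection{Absolutely continuous spectrum}
Let $R_\varphi$ be the rotation by the angle $\varphi$. We need the following
version of the Dinaburg--Sinai theorem, proved in section~\ref{sec:kam}.

\begin{Pro}\label{pro:kam}
Let $\mathcal J\subset[0,\pi]$ be a compact interval. Let
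$A(z,\varphi)\in SL(2,\C)$ be $C^1$ in $\varphi\in\mathcal J$, analytic and
$1$-periodic in $z$ for $|\im z|\le1$, and real for real $z$. Suppose that
\[
\|A-R_\varphi\|+\|\partial_\varphi(A-R_\varphi)\|\le\gamma^3,\qquad
\dist(k\ell,\Z)\ge\gamma/k^2\quad(k\ge1),
\]
with $\gamma$ smaller than an absolute constant. Then $L(A(\cdot,\varphi))=0$
outside a set of $\varphi$ of measure at most $C\gamma$, where $C$ is absolute.
\end{Pro}

We prove (4) for the sign $+$. The other case is its mirror image.

\textbf{1.} Let $E_-\le E_+$ be the points $E_0$, $E_\pi$ in increasing order.
Define $m>0$ by $\omega m(m+E_+-E_-)=1$, so that
$m\le\omega^{-1/2}=O(\eps r)$. In the variable $s=(E-E_+)/m$,
\[
G=2\Lambda-q(s),\qquad q(s)=s(1-b+bs),\qquad b=\frac m{m+E_+-E_-}\in(0,1].
\]
For $s>0$, $q$ lies between $s$ and $s^2$, and $q'$ between $1$ and $2s$. As
$\Lambda>1$, there are constants $0<s_1<s_2$, independent of $b$, such that
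$G\ge\Lambda+1$ at $s_1$ and $G\le-3$ at $s_2$. Thus $\tilde\Sigma_+$
corresponds to a subinterval of $(s_1,s_2)$.

Let $U=\{s\in\C:\ \re s>s_1/2,\ |s|<2s_2\}$. On $U$ we have $|q|\asymp1$ and
$|E-\bar E|\le4r$. Moreover, $|E-E_\nu|=|ms+E_+-E_\nu|$ is at most $C$ times
its value at any point of $[s_1,s_2]$. By hypothesis, one such point belongs to
$I_c^-$. Decreasing $\delta$ so that $\delta\le\min(c,\delta_\tau)$, we obtain
\begin{equation}\label{weak}
\tau^2(1+|\xi_0|+|\xi_\pi|)=O(\eta)\quad\text{and}\quad w=O(1)
\qquad\text{on }U.
\end{equation}
In particular $F=2+o(1)$ on $[s_1,s_2]$, so $\Sigma_+$ also corresponds to a
subinterval of $(s_1,s_2)$. Put $Z_\beta=\{s\in[s_1,s_2]:\ |G|\le2-\beta\}$. As
$q'\asymp1$, we have $\mes Z_0\asymp1$ and
$\mes(Z_0\setminus Z_\beta)=O(\beta)$. In the variable $s$, both $\Sigma_+$ and
$\tilde\Sigma_+$ contain $Z_0$ and have length $\mes Z_0+o(1)$. By the
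Ishii--Pastur--Kotani theorem, it is now enough to show that, for each fixed
$\beta\in(0,1)$, $L$ vanishes on $Z_\beta$ outside a set of measure $o(1)$.

\textbf{2.} By~\eqref{uv} and~\eqref{weak}, $u(z)v(z')=-\lambda q(s)+O(\eta)$
for $s\in U$. So $v$ has no zeros and $v(z)/v(0)=1+O(\eta)$. Conjugation by
$\operatorname{diag}(v(0),1)$ turns $K$ into
\[
\tilde K(z,s)=K_0(s)+O(\eta),\qquad K_0(s)=K(-\lambda q(s),1,\bar\theta).
\]
By Cauchy's estimate, the $s$-derivative of the error is also $O(\eta)$ on
$[s_1,s_2]$.

In this paragraph the constants may depend on $\beta$. Since
$\tr K_0=G+o(1)$ has derivative $-\lambda q'$, the equation
$2\cos\varphi=\tr K_0$ defines on $Z_\beta$ a variable $\varphi\in(0,\pi)$ with
$\sin\varphi\asymp1$ and $d\varphi/ds\asymp1$. Let $P$ be the matrix with
columns $e=(1,0)^t$ and $(K_0-\cos\varphi)e/\sin\varphi$. Then
$P^{-1}K_0P=R_\varphi$ and $\det P=\bar\theta/\sin\varphi$, and $P$, $P^{-1}$,
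$\partial_\varphi P$ are bounded. So $A=P^{-1}\tilde KP$ satisfies the first
hypothesis of Proposition~\ref{pro:kam} with $\gamma=\eta^{1/4}$. The second
holds if $\eps$ belongs to
\[
D=\{\eps\in(0,1):\ \dist(2\pi k/\eps,\Z)\ge e^{-\delta/(4\eps)}k^{-2}
\text{ for all }k\ge1\}.
\]
For such $\eps$, $L=0$ on $Z_\beta$ outside a set of measure $O(\gamma)$, as
required.

\textbf{3.} If $\eps'\in(0,\eps)\setminus D$, then $\ell'=2\pi/\eps'$ satisfies
$\dist(k\ell',\Z)<\gamma/k^2$ for some $k\ge1$. Such $\ell'$ have measure
$O(\gamma)$ in each unit interval, and $|d\eps'|=2\pi\,d\ell'/\ell'^2$. Hence
$\mes((0,\eps)\setminus D)=O(\eps\gamma)$, and we may take $\delta_1=\delta/5$.
Theorem~\ref{th:small} is proved.\qed

\subsection{Proof of Proposition~\ref{pro:kam}}\label{sec:kam}
Both steps below are known in substance. The rotation number is used to control
the mean term of the Newton scheme, as for circle diffeomorphisms~\cite{H79}.
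It is then used to estimate the measure, as for instance in~\cite{AFK}.

Take the lift of $A(\cdot,\varphi)$ close to $x\mapsto x+\varphi$. Its rotation
number $\varrho(\varphi)$ is continuous and equals $\varphi+O(\gamma^3)$. Call
a number $\varrho$ \emph{good} if
\[
\dist(k\ell-\varrho/\pi,\Z)\ge\gamma/(1+k^2)\qquad\text{for all }k\in\Z.
\]
Let $\mathcal G$ be the compact set of $\varphi\in\mathcal J$ for which
$\varrho(\varphi)$ is good. The numbers in $[-1,4]$ that are not good have
measure $O(\gamma)$. Hence
\begin{equation}\label{image}
\mes\varrho(\mathcal G)\ge\mes\mathcal J-C\gamma.
\end{equation}

\textbf{1.} Fix $\varphi\in\mathcal G$ and put $\varrho=\varrho(\varphi)$. Let
$|\cdot|_y$ be the supremum norm on $|\im z|\le y$. Consider a cocycle
$R_\varrho e^{X(z)}$ with rotation number $\varrho$, where $X$ is small,
traceless, $1$-periodic and real analytic. Let $pR_{\pi/2}$ be the
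antisymmetric part of the mean of $X$. We solve
\[
R_\varrho^{-1}Y(z+\ell)R_\varrho-Y(z)=X(z)-pR_{\pi/2}
\]
by Fourier series. On traceless matrices, conjugation by $R_\varrho$ is
diagonal in a fixed basis, with eigenvalues $1$ (on $R_{\pi/2}$) and
$e^{\pm2i\varrho}$. So the divisors are $e^{2\pi ik\ell}-1$ for $k\ne0$ and
$e^{2\pi ik\ell\pm2i\varrho}-1$ for $k\in\Z$. They have modulus at least
$\gamma/(1+k^2)$. We obtain a traceless real analytic $Y$ with
\[
|Y|_{y-h}\le\mu:=C\gamma^{-1}h^{-3}|X|_y,\qquad 0<h<y\le1.
\]
If $\mu$ is small, then on $|\im z|\le y-h$,
\[
e^{-Y(z+\ell)}R_\varrho e^{X(z)}e^{Y(z)}=R_{\varrho+p}+O(\mu^2).
\]
The left side has rotation number $\varrho$, and the right side has rotation
number $\varrho+p+O(\mu^2)$. So $p=O(\mu^2)$. The new cocycle is therefore
$R_\varrho e^{X'}$ with $|X'|_{y-h}\le C\mu^2$.

Start from $A(\cdot,\varphi)$, with $y=1$, and iterate with $h=2^{-j-2}$ at
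step $j\ge0$. The successive norms $e_j$ of $X$ satisfy $e_0\le C\gamma^3$ and
$e_{j+1}\le C\,64^j\gamma^{-2}e_j^2$. For small $\gamma$, induction gives
$e_j\le64^{-j}e_0$ and $\mu_j\le C\,8^{-j}\gamma^2$. So the product
$B=e^{Y_0}e^{Y_1}\cdots$ converges, and
\[
B(z+\ell)^{-1}A(z,\varphi)B(z)=R_\varrho,\qquad \|B-\mathbf 1\|\le C\gamma .
\]
In particular, $L=0$ on $\mathcal G$.

\textbf{2.} Keep this $\varphi$ and $B$, and let $\varphi'\in\mathcal J$. We
have
$A(z,\varphi')-A(z,\varphi)=R_{\varphi'}-R_\varphi+O(\gamma|\varphi'-\varphi|)$.
It follows that
\[
B(z+\ell)^{-1}A(z,\varphi')B(z)
=R_{\varrho+\varphi'-\varphi}+O(\gamma|\varphi'-\varphi|).
\]
Hence $|\varrho(\varphi')-\varrho(\varphi)|\le(1+C\gamma)|\varphi'-\varphi|$.
So $\mes\varrho(\mathcal G)\le(1+C\gamma)\mes\mathcal G$, and~\eqref{image}
gives $\mes(\mathcal J\setminus\mathcal G)\le C\gamma$.\qed

\begin{thebibliography}{99}

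\bibitem{AFK} A.~Avila, B.~Fayad and R.~Krikorian.
A KAM scheme for $SL(2,\R)$ cocycles with Liouvillean frequencies.
\emph{Geom. Funct. Anal.} 21 (2011), 1001--1019.

\bibitem{DS} E.~I. Dinaburg and Ya.~G. Sinai.
The one-dimensional Schr\"odinger equation with a quasiperiodic potential.
\emph{Funct. Anal. Appl.} 9 (1975), 279--289.

\bibitem{DK} P.~Duarte and S.~Klein.
Positive Lyapunov exponents for higher dimensional quasiperiodic cocycles.
\emph{Comm. Math. Phys.} 332 (2014), 189--219.

\bibitem{F11} A.~Fedotov.
Adiabatic almost-periodic Schr\"odinger operators.
\emph{J. Math. Sci. (N.Y.)} 173 (2011), 299--319.

\bibitem{FK02} A.~Fedotov and F.~Klopp.
Anderson transitions for a family of almost periodic Schr\"odinger equations in
the adiabatic case. \emph{Comm. Math. Phys.} 227 (2002), 1--92.

\bibitem{FK05} A.~Fedotov and F.~Klopp.
Strong resonant tunneling, level repulsion and spectral type for
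one-dimensional adiabatic quasi-periodic Schr\"odinger operators.
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 38 (2005), 889--950.
Statements are numbered as in arXiv:math-ph/0502039.

\bibitem{FK06} A.~Fedotov and F.~Klopp.
Weakly resonant tunneling interactions for adiabatic quasi-periodic
Schr\"odinger operators. \emph{M\'em. Soc. Math. Fr.} 104 (2006);
arXiv:math-ph/0408006. Statements are numbered as they are cited
in~\cite{FK05}.

\bibitem{HM} R.~Han and C.~A. Marx.
Large coupling asymptotics for the Lyapunov exponent of quasi-periodic
Schr\"odinger operators with analytic potentials. arXiv:1612.04321.

\bibitem{H79} M.~R. Herman.
Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des
rotations. \emph{Publ. Math. IH\'ES} 49 (1979), 5--233.

\bibitem{H83} M.~R. Herman.
Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples
montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le
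tore de dimension 2. \emph{Comment. Math. Helv.} 58 (1983), 453--502.

\bibitem{JM} R.~Johnson and J.~Moser.
The rotation number for almost periodic potentials.
\emph{Comm. Math. Phys.} 84 (1982), 403--438.

\bibitem{PF} L.~Pastur and A.~Figotin.
\emph{Spectra of Random and Almost-Periodic Operators}. Springer, Berlin, 1992.

\bibitem{SS} E.~Sorets and T.~Spencer.
Positive Lyapunov exponents for Schr\"odinger operators with quasi-periodic
potentials. \emph{Comm. Math. Phys.} 142 (1991), 543--566.

\end{thebibliography}
\end{document}
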